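\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\He}{\mathcal{H}_\eps}
\newcommand{\Le}{L^2_\eps}
\newcommand{\zc}{z_{\rm cl}}
\newcommand{\mo}{m_{\rm out}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Soliton dynamics in rough and singular potentials]{Soliton dynamics for the Schr\"odinger--Newton system\\ in rough and singular potentials}
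\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the semiclassical soliton of the Schr\"odinger--Newton system follows Newton's law whenever the external potential is $C^2$ near the classical orbit, with no condition elsewhere. The error is the modulus of continuity of the Hessian at the scale $\eps$ of the soliton. This rate is optimal, and convergence can fail for $C^{1,1}$ potentials. For the Kepler potential we follow the soliton down to the distance $\eps^{2/3}$ from the singularity, up to a logarithm, and show that this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
After eliminating the gravitational potential and rescaling, the Schr\"odinger--Newton system in a real external potential $V$ becomes
\begin{equation}\label{eq:main}
i\eps\partial_tu=-\frac{\eps^2}{2}\Delta u+V(x)u-\frac1{\eps^2}\Phi[|u|^2]u,\qquad \Phi[g]:=\frac1{|x|}*g,\qquad x\in\R^3.
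\end{equation}
Let $r$ be the positive radial solution of $-\frac12\Delta r+r-\Phi[r^2]r=0$, see \cite{Lieb,Lenz}. The solitons are the functions $T_zr$, where
\[
(T_z\psi)(x):=e^{\frac i\eps(\theta+p\cdot(x-q))}\psi\Big(\frac{x-q}\eps\Big),\qquad z=(q,p,\theta)\in\R^3\times\R^3\times\R .
\]
They have size one in the norms $\|u\|_{\Le}^2=\eps^{-3}\|u\|_2^2$ and, for bounded $p$, $\|u\|^2_{\He}=\eps^{-1}\|\nabla u\|_2^2+\eps^{-3}\|u\|_2^2$. To a solution of
\begin{equation}\label{eq:newton}
\dot x=v,\qquad \dot v=-\nabla V(x),\qquad x(0)=x_0,\quad v(0)=v_0,
\end{equation}
we attach the parameters
\[
\zc(t):=\Big(x(t),\,v(t),\,x_0\cdot v_0+t+\int_0^t\big(\tfrac12|v|^2-V(x)\big)\Big).
\]
D'Avenia and Squassina \cite[Theorem 1.2]{DS} showed that the solution with datum
\begin{equation}\label{eq:datum}
u(0,x)=T_{\zc(0)}r=r\Big(\frac{x-x_0}\eps\Big)e^{\frac i\eps x\cdot v_0}
\end{equation}
stays, up to a time-dependent phase, within $O(\eps)$ of $T_{\zc(t)}r$ in $\He$ on bounded time intervals. Their potential is bounded from below and of class $C^3$, with global bounds on derivatives. They use the method of Bronski and Jerrard \cite{BJ} and Keraani \cite{Ker}, which combines energy conservation with Weinstein's modulational stability \cite{Wei}. Hypotheses of the same kind appear in the recent work \cite{AC} on the cubic--quintic equation.

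A second method uses a symplectic decomposition of the solution, see \cite{FTY,FGJS,HZ}. For \eqref{eq:main}, the most precise result of this type known to us is due to Datchev and Ventura \cite{DV}. If $V$ is bounded with three bounded derivatives, they obtain an error $O(\eps^2)$ around a corrected trajectory, and they reach logarithmic times with a small loss. Singular potentials were considered in \cite{BGS}, for local nonlinearities and singularities weaker than $|x|^{-1}$, and in \cite{Bon}. For a soliton of height one and width $\eps$, the error bound of \cite{Bon} is larger than the $L^2$ norm of the soliton.

A classical particle feels $V$ only along its orbit, and one expects the same of the soliton. Energy methods do not give this, because a small amount of radiation falling into a distant singularity can release a large amount of energy. This excludes even the potential $-1/|x|$ of a point mass. The aim of this paper is to remove all hypotheses away from the orbit and to find the optimal ones near it.

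Fix $T>0$ and a measurable $V:\R^3\to\R$. For $k=1,2$, we express that $V$ is $C^k$ near the orbit as follows.
\begin{itemize}
\item[$(V_k)$] $V$ coincides with a function $\tilde V\in C^k_c(\R^3)$ on a bounded open set $\Omega$, and $(x,v)$ solves \eqref{eq:newton} on $[0,T]$ with $x(t)\in\Omega$.
\end{itemize}
A \emph{modulus} is a continuous, increasing, concave function $\omega$ with $\omega(0)=0$ and $\omega(s)\ge s$. We fix a modulus of continuity $\omega$ for $D^k\tilde V$ and set
\[
\eta:=\eps^{k-1}\omega(\eps).
\]
A \emph{weak solution} is a function $u\in C([0,T],L^2(\R^3))$ with constant $L^2$ norm which solves \eqref{eq:main} in the sense of distributions on $(0,T)\times\Omega$. It is an \emph{energy solution} if also $u\in C([0,T],H^1)$, $V|u(t)|^2\in L^1$ and $E(u(t))\le E(u(0))$, where
\[
E(u)=\frac1{2\eps}\int|\nabla u|^2+\frac1{\eps^3}\int V|u|^2-\frac1{2\eps^5}\int\Phi[|u|^2]|u|^2 .
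\]
For instance, if $V\in L^s+L^\infty$ with $s>3/2$, the Cauchy problem has a unique global $H^1$ solution, and it is an energy solution \cite[Chapters 4 and 6]{Caz}. We measure the initial error by
\[
\delta_0:=\|u(0)-T_{\zc(0)}r\|_{\Le},\qquad
\delta_1^2:=\|u(0)-T_{\zc(0)}r\|_{\He}^2+\frac1{\eps^3}\int_{\R^3\setminus\Omega}|V||u(0)|^2 .
\]
For the datum \eqref{eq:datum} we have $\delta_0=0$, and $\delta_1$ is exponentially small if $e^{-|x|}V\in L^1$. Our first result is a modulational stability estimate.

\begin{theorem}\label{thm:mod}
Assume $(V_k)$. There are $c,C>0$ such that the following holds for small $\eps$.
\begin{enumerate}
\item Let $k=2$ and let $u$ be a weak solution with $\delta_0\le c\eps$. Then there is $z\in C^1([0,T],\R^7)$ with
\[
\|u(t)-T_{z(t)}r\|_{\Le}+|z(t)-\zc(t)|\le C(\delta_0+\eta),\qquad t\in[0,T].
\]
\item Let $k\in\{1,2\}$, let $V$ be bounded from below, and suppose that $(x,v)$ is the only solution of \eqref{eq:newton} on each interval $[0,t]\subset[0,T]$. Let $u$ be an energy solution with $\delta_1\le c$. Then there is $z=(q,p,\theta)\in C^1([0,T],\R^7)$ with
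\[
\|u(t)-T_{z(t)}r\|_{\He}\le C(\delta_1+\eta),\qquad t\in[0,T].
\]
Moreover $(q,p)\to(x,v)$ uniformly as $(\eps,\delta_1)\to0$, with rate $O(\delta_1+\eta)$ if $\nabla\tilde V$ is Lipschitz.
\end{enumerate}
\end{theorem}

\noindent
From it we derive our main result on the soliton dynamics.

\begin{theorem}\label{thm:dyn}
Assume $(V_2)$. There are $c,C>0$ such that, for small $\eps$, every weak solution with $\delta_0\le c\eps$ satisfies
\begin{equation}\label{eq:dyn}
\sup_{t\in[0,T]}\|u(t)-T_{\zc(t)}r\|_{\Le}\le C\Big(\omega(\eps)+\frac{\delta_0}\eps\Big).
\end{equation}
For energy solutions, the same holds with $\He,\delta_1$ in place of $\Le,\delta_0$ in each of the following cases:
\begin{enumerate}
\item $V$ is bounded from below;
\item $V\ge-C(1+\sum_j|x-a_j|^{-1})$ for finitely many points $a_j$, $\omega(s)=Cs$ and $\delta_1=O(\eps^2)$.
\end{enumerate}
\end{theorem}

\noindent
Case (i) with $\omega(s)=Cs$ contains \cite[Theorem 1.2]{DS}, with an explicit phase. Case (ii) gives the same $O(\eps)$ estimate in the field of finitely many point masses. The term $\delta_0/\eps$ is needed already for $V=0$, as one sees by changing $v_0$. The regularity of $V$ and the term $\omega(\eps)$ are optimal too. Set $d_\eps(u):=\inf_z\|u-T_zr\|_{\Le}$.

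\begin{theorem}\label{thm:sharp}
Let $T=1$. For suitable $x_0,v_0$, the $H^1$ solution of \eqref{eq:main}, \eqref{eq:datum} has the following properties.
\begin{enumerate}
\item For every modulus $\omega$ there is $V\in C^2_c$, whose Hessian has modulus $C\omega$, such that for all small $\eps$
\[
\big\||u(1)|-|T_{\zc(1)}r|\big\|_{\Le}\ge c\,\omega(\eps).
\]
There is $V\in C^{1,1}_c$ for which the left-hand side is at least $c>0$ for all small $\eps$.
\item Let $2\le s\le3$. There are a potential $V$, in $C^{1,1}_c$ if $s=2$ and in $C^{2,s-2}_c$ if $s>2$, and a sequence $\eps\to0$ along which $\sup_{t\in[0,1]}d_\eps(u(t))\ge c\,\eps^{s-1}$.
\end{enumerate}
\end{theorem}

\noindent
By (ii), the rate $\eta$ in Theorem \ref{thm:mod} is optimal in every H\"older class from $C^{1,1}$ to $C^{2,1}$.

It remains to ask how close to a singularity the orbit may pass. Let $V=-1/|x|$ and $\ell:=|x_0\wedge v_0|$, so that the pericentre of the orbit is at distance comparable to $\ell^2$ from the origin. Tidal forces balance self-gravity at the Roche distance $\eps^{2/3}$; see \cite{HOTW,DSNB} for the physics of tidal disruption of these solitons.

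\begin{theorem}\label{thm:kepler}
Let $V=-1/|x|$, let $(x_0,v_0)$ lie in a fixed compact subset of $(\R^3\setminus\{0\})\times\R^3$, possibly depending on $\eps$, and let $u$ be the $H^1$ solution of \eqref{eq:main}, \eqref{eq:datum}. There are $c,C,C_0,T_0>0$ such that the following holds for small $\eps$.
\begin{enumerate}
\item If $\ell^3\ge C_0\,\eps|\log\eps|$, there is $z=(q,p,\theta)\in C^1([0,T],\R^7)$ such that, on $[0,T]$,
\[
\|u(t)-T_{z(t)}r\|_{\Le}\le\frac{C\eps^2}{|q(t)|^3},\qquad |q(t)|\ge c\,\ell^2,\qquad |q(t)-x(t)|\le C\Big(\frac\eps{\ell^3}\Big)^{2/3}.
\]
\item If $x_0\cdot v_0\le0$, then for any $\ell\ge0$ we have $\sup_{t\in[0,T_0]}d_\eps(u(t))\ge c\min\{1,\eps^2/\ell^6\}$.
\end{enumerate}
\end{theorem}

\noindent
Thus the soliton survives if the pericentre distance exceeds $C(\eps|\log\eps|)^{2/3}$, and the bound $\eps^2/\ell^6$ for its deformation is sharp. If it falls to a distance $O(\eps^{2/3})$, the deformation does not tend to zero. We do not know whether the logarithm can be removed. Nor do we know whether Theorem \ref{thm:mod}(i) holds for $\delta_0$ small independently of $\eps$.

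The main tool, proved in Section \ref{sec:2}, is a stability estimate in $L^2$ which does not use the energy. We construct a quadratic form that is conserved by the linearized flow and differs from the $L^2$ norm by a smoothing, exponentially localized term. It is the classical analogue of the number of quasi-particles in Bogoliubov theory, cf.\ \cite{NNS}. Far from the soliton it reduces to the mass, whose conservation does not depend on $V$. The modulation scheme follows \cite{Wei,FGJS}, and the first corrector is that of \cite{HZ,DV}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:3}. Theorem \ref{thm:kepler} is proved in Section \ref{sec:4}, where we also use the slow manifold iteration of Neishtadt and MacKay \cite{Nei,Mac}.

\subsection*{Notations}
\begin{enumerate}[label=(\arabic*)]
\item Function spaces are regarded as real spaces, $(f,g)=\re\int f\bar g$, $m=\|r\|_2^2$ and $\jp y=(1+|y|^2)^{1/2}$.
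\item $X^j=\{g:e^{\gamma\jp y}g\in H^j\}$ for $j=0,2$. Here $\gamma\in(0,\frac12]$ is fixed, small enough for Lemma \ref{lem:mode}.
\item $\chi_0\in C_c^\infty(B_2,[0,1])$ is radial and equals $1$ on $B_1$, and $\chi(y)=\chi_0(\eps^{1/4}y)$.
\item $\tau=t/\eps$, and a dot denotes $d/dt$.
\item $A\lesssim B$ means $A\le CB$ with $C$ independent of $\eps$ and of the solution. We always take $\eps$ small.
\end{enumerate}

\section{Proof of Theorems \ref{thm:mod} and \ref{thm:dyn}}\label{sec:2}

\subsection{Preliminary tools}
The inequalities of Minkowski and Hardy give
\begin{equation}\label{eq:hardy}
\|\Phi[g_0]\,g\|_2\le2\|g_0\|_1\|\nabla g\|_2 .
\end{equation}
In particular $u\mapsto\Phi[|u|^2]u$ is continuous from $L^2$ to $H^{-1}$, so weak solutions are well defined.

\subsubsection{The linearized problem}
The ground state is smooth, and it is $O(e^{-|y|})$ together with its derivatives \cite[Appendix A]{DV}. Let $G(\psi)=(-\frac12\Delta+1-\Phi[|\psi|^2])\psi$ and $L=G'(r)$. Then $Lw=L_+\re w+iL_-\im w$, where
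\[
L_-=-\tfrac12\Delta+1-\Phi[r^2],\qquad L_+g=L_-g-2\Phi[rg]r .
\]
We also let $L_-$ act complex-linearly. It is nonnegative, its kernel is spanned by $r$, and its essential spectrum is $[1,\infty)$. The operator $L-L_-:w\mapsto-2\Phi[r\re w]r$ is bounded from $L^2$ to $X^2$, because $\Phi[r\re w]$, its gradient and its Hessian are controlled in $L^\infty$, $L^6$ and $L^2$ respectively.

With $\Lambda r=2r+y\cdot\nabla r$ we have $(\Lambda r,r)=-(y_jr,\partial_jr)=m/2$ and
\begin{equation}\label{eq:kernel}
L\partial_jr=0,\qquad L(ir)=0,\qquad L(iy_jr)=-i\partial_jr,\qquad L\Lambda r=-2r .
\end{equation}
Let $\cN=\operatorname{span}_\R\{\partial_jr,\,iy_jr,\,ir,\,\Lambda r\}$ and $\cV=(i\cN)^\perp$. Then $L^2=\cN\oplus\cV$. The projection $\Pi$ onto $\cV$ along $\cN$ commutes with $iL$ and satisfies $i\Pi^*=\Pi i$. Lenzmann's nondegeneracy theorem \cite{Lenz} implies that
\begin{equation}\label{eq:coer}
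(Lw,w)\ge c\|w\|_{H^1}^2\qquad\text{for all }w\in\cV\cap H^1,
\end{equation}
see \cite[Proposition 3.1]{DV} and also \cite[Section 2]{DS}.

For $s\in\R$, the inverse of $-\frac12\Delta+1+is$ is the convolution with $e^{-|y|\sqrt{2+2is}}/(2\pi|y|)$. This kernel has norm $O(\jp s^{-1})$ in $L^1(e^{\gamma|y|}dy)$. So the inverse has norm $O(\jp s^{-1})$ on $L^2$ and on $X^2$, and it is an isomorphism from $X^0$ to $X^2$. Both $L$ and $L_-$ differ from $-\frac12\Delta+1$ by operators which are bounded on $L^2$ and on $X^2$, and compact from $X^2$ to $X^0$.

We shall use the seven orthogonality conditions
\begin{equation}\label{eq:orth}
(f,y_jr)=(f,i\partial_jr)=(f,i\Lambda r)=0,\qquad j=1,2,3,
\end{equation}
and write $X^2_\perp$ for the subspace of $X^2$ which they define. For $\alpha=(a,b,\lambda)\in\R^3\times\R^3\times\R$ let
\[
Z_\alpha:=ia\cdot\nabla+b\cdot y+\lambda .
\]

\begin{lemma}\label{lem:inv}
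The map $\cL(f,\alpha,\mu)=\big(Lf+Z_\alpha r+i\mu\Lambda r,\ (f,r)\big)$ is an isomorphism from $X^2_\perp\times\R^7\times\R$ onto $X^0\times\R$.
\end{lemma}

\begin{proof}
Since $L:X^2\to X^0$ is Fredholm of index zero, so is $\cL$. If $\cL(f,\alpha,\mu)=0$, then $f\in\cV$ and $Lf\in i\cN$, so $(Lf,f)=0$. By \eqref{eq:coer} we get $f=0$, and then $\alpha=0$ and $\mu=0$.
\end{proof}

\subsubsection{The moving frame}
For two parameters $z,\tilde z$ we have
\[
T_{\tilde z}^{-1}T_z\psi=e^{i(\theta'+p'\cdot(y-q'))}\psi(y-q'),\qquad (q',p',\theta')=\Big(\frac{q-\tilde q}\eps,\ p-\tilde p,\ \frac{\theta-\tilde\theta-\tilde p\cdot(q-\tilde q)}\eps\Big).
\]
Hence, for bounded $p,\tilde p$,
\begin{equation}\label{eq:lip}
\|T_zr-T_{\tilde z}r\|_{\He}\lesssim|z-\tilde z|/\eps .
\end{equation}
Suppose that $\|T_{\tilde z}^{-1}u-r\|_2$ is less than a small absolute constant. We look for $z$ such that, with $\psi:=T_z^{-1}u$, the function $\chi\psi$ satisfies \eqref{eq:orth}. These conditions hold for $\psi=r$. At this point their Jacobian in $(q',p',\theta')$ tends, as $\eps\to0$, to a diagonal matrix with entries $\pm m/2$. The implicit function theorem therefore gives such a $z$, with $|(q',p',\theta')|\lesssim\|T_{\tilde z}^{-1}u-r\|_2$. It is unique, modulo $2\pi\eps$ in $\theta$, among the parameters for which $\|\psi-r\|_2$ is small. Consequently
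\begin{equation}\label{eq:ift}
\|\psi-r\|_2\lesssim d_\eps(u),\qquad\|\psi-r\|_{H^1}\lesssim\|T_{\tilde z}^{-1}u-r\|_{H^1}.
\end{equation}

Now let $\Omega$ be any open set on which $V$ is $C^1$, and let $u$ be a weak solution, with mass $M=\|u\|_{\Le}^2$. From here on, $z(t)$ and $\psi$ always denote the result of this decomposition. The conditions test $u$ against smooth compactly supported functions. Thus $z$ is $C^1$ as long as $\|\psi-r\|_2$ is small and $\bar B(q,4\eps^{3/4})\subset\Omega$. Define $\alpha=(a,b,\lambda)$ by
\begin{equation}\label{eq:alpha}
\dot q=p+a,\qquad\dot p=-\nabla V(q)+b/\eps,\qquad\dot\theta=p\cdot\dot q-\tfrac12|p|^2-V(q)+1+\lambda,
\end{equation}
and introduce the tidal potential
\[
U_q(y):=\chi(y/2)\big[V(q+\eps y)-V(q)-\eps\nabla V(q)\cdot y\big].
\]
A direct computation turns \eqref{eq:main} into
\begin{equation}\label{eq:psi}
i\partial_\tau\psi=G(\psi)+(U_q+Z_\alpha)\psi\qquad\text{for }|y|<2\eps^{-1/4}.
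\end{equation}

\subsection{Preliminary results}
We first construct the conserved quadratic form.

\begin{lemma}\label{lem:B}
There is a symmetric operator $B=1+K$ on $L^2$, with $K$ bounded from $L^2$ to $X^2$, such that
\[
B\cN=\{0\},\qquad(Bw,w)\ge c\|\Pi w\|_2^2\quad(w\in L^2),\qquad(iLw,Bw)=0\quad(w\in H^2).
\]
\end{lemma}

\begin{proof}
Let $A=\Pi^*L\Pi+(1-\Pi)^*(1-\Pi)$, and let $A_0$ be the sum of $L_-$ and the orthogonal projection onto $\mathbb Cr$. Both are self-adjoint with domain $H^2$ and coercive on $H^1$, by \eqref{eq:coer} and the properties of $L_-$. The operator $A_0$ is complex-linear. The difference $A-A_0$ is $L-L_-$ plus a finite rank operator, and it is bounded from $L^2$ to $X^2$.

Since $((A+is)w,w)=(Aw,w)$, the operator $R_s=(A+is)^{-1}$ exists for all $s\in\R$, and $R_s^*=R_{-s}$. Its norm on $L^2$ and on $X^2$ is $O(\jp s^{-1})$. This follows from a Neumann series around $-\frac12\Delta+1+is$ for large $|s|$, and from the Fredholm alternative and continuity for bounded $s$. The same holds for $R_s^0=(A_0+is)^{-1}$. Hence $R_s-R^0_s=-R_s(A-A_0)R_s^0$ has norm $O(\jp s^{-2})$ from $L^2$ to $X^2$. By the spectral theorem, $\frac1\pi\int_0^\infty(R_s^0+R_{-s}^0)\,ds=1$ strongly. Therefore
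\[
B_1:=\frac1\pi\int_0^\infty(R_s+R_{-s})\,ds
\]
is well defined and symmetric, and $B_1-1$ is bounded from $L^2$ to $X^2$. For $w\ne0$ we have $(R_sw,w)=(AR_sw,R_sw)>0$. Since $B_1-1$ is compact on $L^2$, it follows that $B_1\ge c>0$.

Writing $A=(A+is)-is$, we find $R_sAi=i+sR_s=iAR_s$ on $H^2$. Thus $B_1Ai=iAB_1$, and for $g\in H^2$
\[
(Aig,B_1g)=(iAB_1g,g)=-(B_1g,Aig),
\]
so this number vanishes. With $g=iw$ and $B_2=-iB_1i$, this says that $(iAw,B_2w)=0$. Finally $iA\Pi=\Pi iL$, so $B=\Pi^*B_2\Pi$ has all the stated properties.
\end{proof}

We compare $\psi$ with a deformed ground state $r+f(q,p)$. A \emph{profile} on an open set $\mathcal O\subset\R^6$ consists of a $C^1$ map $f:\mathcal O\to X^2_\perp$ and a continuous map $\alpha_0=(a_0,b_0,\lambda_0):\mathcal O\to\R^7$. Its \emph{residual} is
\[
\cR:=G(r+f)+(U_q+Z_{\alpha_0})(r+f)-i\cD_{\alpha_0}f,\qquad
\cD_\alpha:=\eps(p+a)\cdot\nabla_q+(b-\eps\nabla V(q))\cdot\nabla_p .
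\]
We say that it has \emph{size} $\kappa=\kappa(q,p)$ if
\[
|U_q(y)|\le\kappa\jp y^2,\qquad\|f\|_{X^2}+|\alpha_0|+\eps\|\nabla_qf\|_2+\|\nabla_pf\|_2\le\kappa .
\]
Given a weak solution, we evaluate these objects at $(q(t),p(t))$ and set
\[
w:=\chi\psi-r-f,\qquad N^2:=\|w\|_2^2+\int(1-\chi^2)|\psi|^2,\qquad\nu:=\big|M-\|r+f\|_2^2\big| .
\]
Then $w$ satisfies \eqref{eq:orth}, and
\begin{equation}\label{eq:Ncomp}
\|\psi-r\|_2\lesssim N+\|f\|_2,\qquad N\lesssim\|\psi-r\|_2+\|f\|_2+\eps^{10}.
\end{equation}

\begin{proposition}\label{prop:key}
There is $c_*>0$ with the following property. Suppose that for $t\in[0,t_1]\subset[0,T]$ the decomposition is defined, $(q,p)\in\mathcal O$ and $\kappa+N+\|\cR\|_2\le c_*$. Put $\Gamma=(\kappa+N)(N+\|\cR\|_2)+\eps^{10}$. Then, on this interval,
\begin{gather}
|a-a_0|\lesssim\Gamma+\|\im\cR\|_2,\qquad|b-b_0|\lesssim\Gamma+\|\cR\|_2,\qquad|\lambda-\lambda_0|\lesssim\Gamma+\|\cR\|_2+\nu,\label{eq:modul}\\
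N(\tau)\lesssim N(0)+\sup_{[0,\tau]}\nu+\eps^4+\int_0^\tau\big((\kappa+N)N+\|\cR\|_2\big)\,d\tau'.\label{eq:key}
\end{gather}
\end{proposition}

\begin{proof}
Put $\varphi=\chi\psi$, $\psi_0=r+f$, $\beta=\alpha-\alpha_0$ and $S=U_q+Z_\alpha-\Phi[|\psi|^2-r^2]$. The operator $S$ is complex-linear and symmetric. We have
\begin{equation}\label{eq:dens}
|\psi|^2=|\psi_0|^2+2\re(\bar\psi_0w)+g_0,\qquad g_0\ge0,\qquad\textstyle\int g_0=N^2 .
\end{equation}
By \eqref{eq:hardy}, and by integrating \eqref{eq:dens}, we get
\begin{equation}\label{eq:S}
\|Sg\|_2\lesssim(\kappa+N+|\beta|)\|g\|_{X^2},\qquad|(w,r)|\lesssim\nu+(\kappa+N)N .
\end{equation}
By \eqref{eq:psi}, the compactly supported function $\varphi$ lies in $C(L^2)\cap C^1(H^{-2})$ and solves
\begin{equation}\label{eq:phi}
i\partial_\tau\varphi=(L_-+S)\varphi+e,\qquad e=\nabla\chi\cdot\nabla\psi+\big(\tfrac12\Delta\chi-ia\cdot\nabla\chi\big)\psi .
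\end{equation}
As $e$ is supported in $|y|\ge\eps^{-1/4}$, integration by parts gives $|(e,g)|\lesssim\eps^{10}(1+|\beta|)\|g\|_{X^2}$. Since $\partial_\tau\psi_0=\cD_\alpha f$, the definition of $\cR$ gives
\begin{equation}\label{eq:psi0}
(L_-+S)\psi_0-i\partial_\tau\psi_0=(L-L_-)w+Z_\beta r+\cR+F=:\tilde F,
\end{equation}
where
\[
F=Z_\beta f-i(\cD_\alpha-\cD_{\alpha_0})f-\Phi[2\re(\bar\psi_0w)+g_0]\psi_0+2\Phi[r\re w]r .
\]
By \eqref{eq:hardy}, $\|F\|_2\lesssim\kappa|\beta|+(\kappa+N)N$. From \eqref{eq:phi} and \eqref{eq:psi0} we obtain, in the dual of $X^2$,
\begin{equation}\label{eq:w}
i\partial_\tau w=Lw+Z_\beta r+\cR+Sw+F+e .
\end{equation}

Test \eqref{eq:w} against $iy_jr$, $\partial_jr$ and $\Lambda r$. The left-hand side gives zero, by \eqref{eq:orth}. The term $Z_\beta r$ gives $\pm m/2$ times $(a-a_0)_j$, $(b-b_0)_j$ and $\lambda-\lambda_0$ respectively. By \eqref{eq:kernel}, the term $Lw$ gives $0$, $0$ and $-2(w,r)$. The last three terms contribute $O((\kappa+N)(N+|\beta|)+\eps^{10}(1+|\beta|))$. For $c_*$ small we deduce first that
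\begin{equation}\label{eq:beta}
|\beta|\lesssim N+\|\cR\|_2+\eps^{10},
\end{equation}
and then, using \eqref{eq:S}, that \eqref{eq:modul} holds.

Next consider
\[
Q:=N^2+(Kw,w)=(Bw,w)+\int(1-\chi^2)|\psi|^2 .
\]
By \eqref{eq:orth}, $\|(1-\Pi)w\|_2\lesssim|(w,r)|$. So Lemma \ref{lem:B} and \eqref{eq:S} give $0\le Q\lesssim N^2\lesssim Q+\nu^2$. The crucial point is that
\[
N^2=M-2(\varphi,\psi_0)+\|\psi_0\|_2^2
\]
with $M$ constant, so that $N^2$ can be differentiated using only the local equation \eqref{eq:phi}. By \eqref{eq:phi} and \eqref{eq:psi0}, and because $(i(L_-+S)\psi_0,\psi_0)=0$,
\[
\partial_\tau N^2=-2(\partial_\tau\varphi,\psi_0)-2(w,\partial_\tau\psi_0)=-2(i\tilde F,w)+2(ie,\psi_0).
\]
Since $K$ is symmetric and maps $L^2$ to $X^2$, we also have $\partial_\tau(Kw,w)=2(\partial_\tau w,Kw)$. Hence
\[
-\tfrac12\partial_\tau Q=\big[(i(L-L_-)w,w)+(iLw,Kw)\big]+(iZ_\beta r,Bw)+(i\cR+iF,Bw)+(iSw,Kw)+O(\eps^{10}).
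\]
The bracket is continuous in $w\in L^2$. For $w\in H^2$ it equals $(iLw,Bw)=0$, so it vanishes identically. The next term vanishes because $iZ_\beta r\in\cN$. By \eqref{eq:S} and \eqref{eq:beta},
\[
|\partial_\tau Q|\lesssim N\big((\kappa+N)N+\|\cR\|_2\big)+\eps^{10}.
\]
Fix $\tau$ and let $\nu_*=\sup_{[0,\tau]}\nu$. On $[0,\tau]$ the function $(Q+\nu_*^2+\eps^{10})^{1/2}$ controls $N$, and its derivative is $O((\kappa+N)N+\|\cR\|_2+\eps^5)$. Integrating and using $\tau\le T/\eps$ gives \eqref{eq:key}.
\end{proof}

Two profiles will be used repeatedly. The \emph{zero profile} is $f=0$, $\alpha_0=0$. Its residual $U_qr$ is real. So \eqref{eq:modul}, \eqref{eq:w} and \eqref{eq:beta} give
\begin{equation}\label{eq:zero}
|a|\lesssim(\kappa+N)^2+\eps^{10},\qquad i\partial_\tau w=Lw+Z_\alpha r+U_qr+O\big((\kappa+N)^2+\eps^{10}\big),
\end{equation}
where the last error is measured in the dual of $X^2$. For this profile, $N\lesssim d_\eps(u)+\eps^{10}$.

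The \emph{first profile} is defined, where $V$ is $C^2$, by $(f,\alpha_0,\mu)=\cL^{-1}(-U_qr,0)$. Since $U_q$ is real, $f$ is real, $a_0=0$ and $\mu=0$. Also $f$ does not depend on $p$, and $(f,r)=0$. The residual equals $G(r+f)-Lf+(U_q+Z_{\alpha_0})f-i\eps p\cdot\nabla_qf$. Therefore
\begin{equation}\label{eq:first}
\|\cR\|_2\lesssim\kappa^2+\eps|p|\,\|r\nabla_qU_q\|_{X^0},\qquad\nu\lesssim|M-m|+\kappa^2,\qquad b_0=\frac2m(U_qr,\nabla r),
\end{equation}
where the last identity follows by testing $Lf+Z_{\alpha_0}r=-U_qr$ against $\nabla r$.

\subsection{Proof of Theorem \ref{thm:mod} concluded}
By concavity, $\omega(\eps|y|)\le\omega(\eps)(1+|y|)$. Note also that $\eta\ge\eps^2$.

\begin{proof}[Proof of \textup{(i)}]
We use the first profile in a fixed small neighbourhood $\mathcal O$ of the orbit $(x,v)$. By Taylor's formula, $|U_q|\lesssim\eps^2|y|^2$, $|\nabla_qU_q|\lesssim\eta\jp y^2$, and the odd part of $U_q$ is $O(\eps\eta\jp y^3)$. So we may take $\kappa=C\eps^2$, and \eqref{eq:first} gives $\|\cR\|_2+|b_0|\lesssim\eps\eta$. Put $\eta_0=\delta_0+\eta$, so that $\eta_0\le2c\eps$ for small $\eps$. Then $\nu+N(0)+|z(0)-\zc(0)|\lesssim\eta_0$.

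As long as $(q,p)\in\mathcal O$ and $N\le C_1\eta_0$, estimate \eqref{eq:key} gives
\[
N\le C\eta_0+C(\eps+cC_1)C_1\eta_0 .
\]
This is at most $C_1\eta_0/2$ if we choose $C_1$ large and then $c,\eps$ small. By \eqref{eq:modul}, $|a|+|b|\lesssim\eps\eta_0$ and $|\lambda|\lesssim\eta_0$. Then \eqref{eq:alpha} and Gronwall's lemma give $|z-\zc|\lesssim\eta_0$. By continuity, these bounds hold on $[0,T]$, and \eqref{eq:Ncomp} completes the proof. The constants are uniform for orbits in a compact subset of $\Omega\times\R^3$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Put $\xi=\psi-r$, $D=\|\xi\|_{H^1}$ and $\fe=D^2+\eta^2$. By \eqref{eq:ift}, $D(0)\lesssim\delta_1$. Let $c_1,\rho>0$ be small constants with $\bar B(x(t),4\rho)\subset\Omega$ for all $t$. We work on the maximal interval on which $D\le c_1$, $|q-x|\le\rho$ and $|p-v|\le1$. The zero profile has size $O(\eta)$, so $\dot q=p+O(\fe)$ by \eqref{eq:zero}. Set
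\[
\varrho=\frac{|u|^2}{\eps^3},\quad j=\frac{\im(\bar u\nabla u)}{\eps^2},\quad\zeta=\chi_0\Big(\frac{x-q}\rho\Big),\quad\mo=\int(1-\zeta)\varrho,\quad P=\frac1M\int\zeta j .
\]
By the decay of $r$,
\begin{equation}\label{eq:out}
\int_{\{\zeta\ne1\}}\big(\varrho+\eps^{-1}|\nabla u|^2\big)\lesssim\fe,\qquad\text{and so}\qquad\int(1-\zeta)|j|\lesssim(\mo\fe)^{1/2}\lesssim\fe .
\end{equation}
The function $\xi$ satisfies \eqref{eq:orth} up to $O(\eps^{10})$. Hence $J:=\int\im(\bar\psi\nabla\psi)=O(\fe)$, and
\begin{equation}\label{eq:P}
M(P-p)=J-\int(1-\zeta)j=O(\fe).
\end{equation}

\emph{The potential term.} Let $V_\eps(q)=m^{-1}\int\tilde V(q+\eps y)r^2\,dy$. Write $|\psi|^2-\frac Mmr^2=g_1+g_2$, with
\[
g_1=2r\re\xi-\tfrac2m(\xi,r)r^2,\qquad g_2=|\xi|^2-\tfrac1m\|\xi\|_2^2r^2 .
\]
Both functions have integral zero, and $\int yg_1=O(\eps^{10})$. Each of $\tilde V(q+\eps y)$ and $\nabla\tilde V(q+\eps y)$ differs by $O(\eta\jp y^2)$ from an affine function of $y$ with bounded coefficients. So their integrals against $g_1$ are $O(\eta D+\eps^{10})$. Also $\|g_2\|_1\le2D^2$. To integrate $\tilde V(q+\eps y)-\tilde V(q)$ against $g_2$, we split the domain at $\eps|y|=2\rho$. We obtain
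\begin{equation}\label{eq:pot}
\int\varrho\nabla\tilde V=M\nabla V_\eps(q)+O(\fe),\qquad\Big|\int\varrho\tilde V-MV_\eps(q)\Big|\lesssim\rho D^2+\eta D+\mo+\eta^2 .
\end{equation}
The constants in \eqref{eq:out}--\eqref{eq:pot} do not depend on $\rho$, once $\eps$ is small in terms of $\rho$.

\emph{The equations of motion.} In $\Omega$ we have the local conservation laws
\[
\partial_t\varrho+\operatorname{div}j=0,\qquad\partial_tj+\eps^{-1}\operatorname{div}\re(\nabla\bar u\otimes\nabla u)-\tfrac{\eps^2}4\nabla\Delta\varrho=-\varrho\nabla V+\eps\varrho\nabla\Phi[\varrho].
\]
They follow by mollification, since $u\in C(H^1)$, $V\in C^1(\Omega)$ and $\Phi[\varrho]\in W^{1,\infty}$ by Hardy's inequality. We test them against $\zeta$. All terms with a derivative of $\zeta$ are $O(\fe)$ by \eqref{eq:out}. Moreover $\|\eps\Phi[\varrho]\|_\infty\lesssim\|\psi\|_{H^1}^2$, so by antisymmetry
\[
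\Big|\eps\int\zeta\varrho\nabla\Phi[\varrho]\Big|\le\frac\eps2\iint\frac{|\zeta(x)-\zeta(x')|}{|x-x'|^2}\varrho(x)\varrho(x')\lesssim\int_{\{\zeta\ne1\}}\eps\Phi[\varrho]\varrho\lesssim\fe .
\]
With \eqref{eq:P}, \eqref{eq:pot} and $H_\eps:=\frac12|P|^2+V_\eps(q)$, this gives
\begin{equation}\label{eq:ode}
\dot q=P+O(\fe),\qquad\dot P=-\nabla V_\eps(q)+O(\fe),\qquad\dot H_\eps=O(\fe),\qquad\dot m_{\rm out}=O(\fe).
\end{equation}

\emph{The energy.} Let $\mathcal E(\psi)=\frac12\|\nabla\psi\|_2^2-\frac12\int\Phi[|\psi|^2]|\psi|^2$. Since $|M-m|\lesssim\delta_1$, we have $\|(1-\Pi)\xi\|_{H^1}\lesssim\delta_1+D^2+\eps^{10}$. Thus, by \eqref{eq:coer}, for $c_1$ small and an absolute constant $c_2>0$,
\[
\mathcal E(\psi)+M-\mathcal E(r)-m=(L\xi,\xi)+O(D^3)\ge2c_2D^2-C(\delta_1^2+\eta^2).
\]
We have $E(u)=\mathcal E(\psi)+p\cdot J+\frac M2|p|^2+\int V\varrho$. If $\rho$ and $c_1$ are small, \eqref{eq:out}--\eqref{eq:pot} and Young's inequality give
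\[
\Big|E(u)-MH_\eps-\mathcal E(\psi)-\int(V-\tilde V)\varrho\Big|\le c_2D^2+C(\mo+\eta^2).
\]
At $t=0$, the quantities $D^2$, $\mo$ and $\int|V-\tilde V|\varrho$ are $O(\delta_1^2+\eta^2)$. From $E(u(t))\le E(u(0))$ and \eqref{eq:ode} we conclude that
\begin{equation}\label{eq:energy}
D(t)^2\lesssim\delta_1^2+\eta^2+\int_0^tD^2\,dt'+\int(\tilde V-V)_+\,\varrho(t),\qquad\mo(t)\lesssim\delta_1^2+\eta^2+\int_0^tD^2\,dt' .
\end{equation}
So far no lower bound on $V$ has been used. If $V$ is bounded from below, then $\int(\tilde V-V)_+\varrho\lesssim\mo$, and Gronwall's lemma gives $D\lesssim\delta_1+\eta$.

Finally $|\nabla V_\eps-\nabla\tilde V|\lesssim\eta$, because $r$ is radial. By \eqref{eq:ode}, $(q,P)$ solves \eqref{eq:newton} up to errors $O(\delta_1+\eta)$ in the equations and in the data. By the Arzel\`a--Ascoli theorem and the uniqueness of $(x,v)$, the difference $(q,p)-(x,v)$ tends to zero uniformly as $(\eps,\delta_1)\to0$. If $\nabla\tilde V$ is Lipschitz, it is $O(\delta_1+\eta)$ by Gronwall's lemma. In particular, for $c$ and $\eps$ small, the maximal interval is $[0,T]$.
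\end{proof}

\subsection{Proof of Theorem \ref{thm:dyn} concluded}
Estimate \eqref{eq:dyn} follows from Theorem \ref{thm:mod}(i) and \eqref{eq:lip}. Both parts of Theorem \ref{thm:mod} were proved with the same $z(t)$, and $\delta_0\le\delta_1$. This gives case (i).

In case (ii) we have $\eta\simeq\eps^2$, and Theorem \ref{thm:mod}(i) gives $\mo\lesssim\eps^4$ and $|z-\zc|\lesssim\eps^2$. Apply the inequality $\int|x-a_j|^{-1}|g|^2\le2\|g\|_2\|\nabla g\|_2$ to $g=(1-\zeta)u$. By \eqref{eq:out},
\[
\int(\tilde V-V)_+\,\varrho\lesssim\mo+\eps^{-1}(\mo\fe)^{1/2}\lesssim\eps^2+\eps D .
\]
Now \eqref{eq:energy} yields $D\lesssim\eps$ on $[0,T]$, and we conclude by \eqref{eq:lip}.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:3}

\subsection{Preliminary results}
The examples in (ii) drive an internal oscillation of the soliton at resonance. Such an oscillation exists because $\Phi[r^2]$ has a Coulomb tail.

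\begin{lemma}\label{lem:mode}
There are $\varpi\in(0,1)$ and nonzero real radial functions $e_1,e_2$ with $L_+e_1=\varpi e_2$, $L_-e_2=\varpi e_1$ and $(e_1,r)=0$. They belong to $X^2$ if $\gamma$ is small.
\end{lemma}

\begin{proof}
We work in the space of real radial $L^2$ functions orthogonal to $r$, and denote by $P_0$ the orthogonal projection onto it. On this space $L_-$ is positive and invertible. By \eqref{eq:coer},
\[
\varpi^2:=\inf_{g\ne0}\frac{(L_+g,g)}{(L_-^{-1}g,g)}>0 .
\]
Since $\Phi[r^2]\sim m/|y|$ at infinity, $L_-$ has infinitely many radial eigenfunctions with eigenvalues in $(0,1)$. Testing with one of them and using $L_+\le L_-$ gives $\varpi<1$.

The spectrum of $P_0L_+P_0-\varpi^2L_-^{-1}$ has infimum $0$. This operator is a compact perturbation of $L_--\varpi^2L_-^{-1}$, so its essential spectrum is $[1-\varpi^2,\infty)$. Hence $0$ is an eigenvalue: $L_+e_1=\varpi^2L_-^{-1}e_1+\mu r$ for some $e_1\ne0$ and $\mu\in\R$. We take $e_2=\varpi L_-^{-1}e_1+\mu r/\varpi$. Finally $(L_-\mp\varpi)(e_1\pm e_2)=2\Phi[re_1]r$, and the potential of $L_-\mp\varpi$ has a positive limit at infinity. Exponential decay follows from Agmon's estimate \cite{Agm}.
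\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp} concluded}
In all the examples $V=\tilde V\in C^{1,1}_c$. So Theorem \ref{thm:mod}(ii) applies, and \eqref{eq:P}, \eqref{eq:ode} hold with $\fe\lesssim\eta^2$. Also $z(0)=\zc(0)$.

\begin{proof}[Proof of \textup{(i)}]
Let $W\in C^1(\R)$ vanish on $(-\infty,0]$, with either $W''=\omega$ or $W''=1$ on $(0,\infty)$. Take $V(x)=\chi_0(x)W(x_1)$ and $x_0=v_0=0$, so that $x(t)=0$. In the first case $k=2$ and $\eta\simeq\eps\omega(\eps)$. In the second, $V\in C^{1,1}_c$, $k=1$ and $\eta\simeq\eps$. In both cases $|q|\lesssim\eta\lesssim\eps$. As $W'$ is nonnegative and nondecreasing,
\[
\partial_1V_\eps(q)=\frac1m\int W'(q_1+\eps y_1)r^2\,dy+O(\eps^{10})\ge cW'(\eps)-C\eps^{10}\ge c\eta .
\]
By \eqref{eq:ode}, $q_1(1)\le-c\eta$. Therefore
\[
\big\||u(1)|-|T_{\zc(1)}r|\big\|_{\Le}\ge\|r(\cdot-q(1)/\eps)-r\|_2-C\eta\ge c\eta/\eps,
\]
which proves both claims.
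\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Write $y=(y_1,y')$. The function $re_1$ is radial and nonzero. So there are $k_0>0$ and a radial $g\in C_c^\infty(\R^2\setminus\{0\})$ with
\[
c_0:=\int\cos(k_0y_1)g(y')\,re_1\,dy\ne0 .
\]
Take $x_0=0$, $v_0=(\varpi/k_0,0,0)$, $R=|v_0|+1$, $\eps_{n+1}=\eps_n^2$ and
\[
V(x)=\chi_0(x/R)\sum_{n\ge1}\eps_n^s\cos(k_0x_1/\eps_n)\,g(x'/\eps_n).
\]
For $\eps_1$ small, the terms have disjoint supports. They are uniformly bounded in the required H\"older class, so $V$ belongs to it, and $\eta\simeq\eps^{s-1}$. Since $\nabla V=0$ on the $x_1$-axis, $x(t)=tv_0$.

Let $\eps=\eps_n$. By uniqueness of the solution and of the decomposition, $q$, $p$ and $P$ are invariant under rotations about the axis, so they lie on it. The terms of $V$ with index less than $n$ are supported at distance at least $c\eps^{1/2}$ from the axis. Those with index greater than $n$ are $O(\eps^{2s})$. Hence $V_\eps(q)=O(\eps^s)$. As $\eta^2\lesssim\eps^s$, the estimate for $\dot H_\eps$ in \eqref{eq:ode} gives $P=v_0+O(\eps^s)$, and then $k_0q_1/\eps=\varpi\tau+O(\eps)$. Since $re_1$ is radial with integral zero,
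\[
(U_qr,e_1)=\int V(q+\eps y)re_1\,dy+O(\eps^{10})=c_0\eps^s\cos\varpi\tau+O(\eps^{s+1}).
\]
We use the zero profile, which has size $O(\eps^2)$, and set $I=(\re w,e_2)+i(\im w,e_1)$. In \eqref{eq:zero}, the term $Z_\alpha r$ is orthogonal to $e_1$ and to $ie_2$. With $N_*=\sup N$ we obtain
\[
\partial_\tau I=-i\varpi I-ic_0\eps^s\cos\varpi\tau+O(\eps^{s+1}+N_*^2).
\]
Multiplying by $e^{i\varpi\tau}$ and integrating over $[0,1/\eps]$ gives $\eps^{s-1}\lesssim N_*+N_*^2/\eps$. Since $s\ge2$, this forces $N_*\gtrsim\eps^{s-1}$. We conclude because $N\lesssim d_\eps(u)+\eps^{10}$.
\end{proof}

\section{Proof of Theorem \ref{thm:kepler}}\label{sec:4}

\subsection{Preliminary results}
In this section $V=-1/|x|$ and $\Omega=\R^3\setminus\{0\}$. We put
\[
\rho=|q|,\qquad h=\eps\rho^{-3/2},\qquad H=\tfrac12|p|^2-\rho^{-1},\qquad J=q\wedge p,\qquad\sigma=q\cdot p .
\]
We always work where $\rho$ and $\rho|p|^2$ are bounded and $h$ is small. There $\eps^{3/4}\ll\rho$, $\eps\lesssim h$ and $|U_q|\lesssim h^2|y|^2$. Moreover \eqref{eq:alpha} gives
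\begin{equation}\label{eq:HJ}
\rho^{3/2}|\dot H|+|\dot J|+\big|\dot\sigma-2H-\rho^{-1}\big|\lesssim\frac\rho\eps(|a|+|b|).
\end{equation}
With the first profile, our bound for $N$ after the pericentre would be of the order of the largest value of $h^2$. This is too large to be propagated by \eqref{eq:key} for a time $1/\eps$. We need a much more accurate profile.

\begin{lemma}\label{lem:profile}
For every $R>0$ there is $c_0>0$ such that, on
\[
\mathcal O=\{(q,p):\ \rho<R,\ \rho|p|^2<R,\ h|\log\eps|<c_0\},
\]
there is a profile of size $O(h^2)$ with
\[
\|\cR\|_2+\big|\|r+f\|_2^2-m\big|\lesssim\eps^{10},\qquad|a_0|+|b_0|\lesssim\eps^2\rho^{-5/2}.
\]
\end{lemma}

\begin{proof}
Choose an integer $n\simeq|\log\eps|$ with $2^{-n}+n^2e^{-\gamma n}\le\eps^{10}$. Then $nh\lesssim c_0$ on $\mathcal O$. Let $U^\flat=\chi_0(y/n)U_q$, and let $Z^\flat_\alpha$ be $Z_\alpha$ with $b\cdot y$ replaced by $\chi_0(y/n)\,b\cdot y$. For a function $Y=(f,\alpha,\mu)$ of $(q,p)$, put
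\[
\cF(Y)=\Big(i\cD_\alpha f-U^\flat(r+f)-Z^\flat_\alpha f-G(r+f)+Lf,\ -\tfrac12(f,f)\Big).
\]
Define $Y_0=0$ and $Y_{j+1}=\cL^{-1}\cF(Y_j)$.

Fix $(q_0,p_0)\in\mathcal O$, and let $\rho,h$ refer to this point. For $0\le j\le n$, let $\|\cdot\|_{(j)}$ be the supremum norm, with values in the spaces of Lemma \ref{lem:inv}, on
\[
\mathcal P_j=\Big\{(q,p)\in\mathbb C^6:\ \max\{\rho^{-1}|q-q_0|,\ \rho^{1/2}|p-p_0|\}<\tfrac1{10}\big(1-\tfrac j{2n}\big)\Big\}.
\]
Here we complexify the real Banach spaces, treating multiplication by $i$ as a real-linear operator. The map $f\mapsto G(r+f)-Lf$ is the sum of a bounded quadratic and a bounded cubic map from $X^2$ to $X^0$. The potential $V(q)=-(q\cdot q)^{-1/2}$ is holomorphic for $|q-q_0|<\rho/5$. So all $Y_j$ extend holomorphically to $\mathcal P_0$.

On $\mathcal P_0$ we have $|U^\flat|\lesssim h^2\min\{|y|^2,n^2\}$, and hence $\|Y_1\|_{(0)}\le C_1h^2$. By Cauchy's inequalities, in passing from $\mathcal P_j$ to $\mathcal P_{j+1}$ the derivatives $\nabla_q$ and $\nabla_p$ cost factors $Cn\rho^{-1}$ and $Cn\rho^{1/2}$. Also $\eps|p|\rho^{-1}+\eps|\nabla V(q)|\rho^{1/2}\lesssim h$. Therefore, if $\|Y\|_{(j)},\|Y'\|_{(j)}\le2C_1h^2$,
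\[
\|\cL^{-1}(\cF(Y)-\cF(Y'))\|_{(j+1)}\le C(nh+n^2h^2)\|Y-Y'\|_{(j)}\le\tfrac12\|Y-Y'\|_{(j)},
\]
provided $c_0$ is small. By induction, $\|Y_{j+1}-Y_j\|_{(j)}\le2^{-j}C_1h^2$ for $j\le n$.

We take $(f,\alpha_0,\mu)=Y_n$. By Cauchy's inequalities this profile has size $O(h^2)$. On $\mathcal P_n$ we have $\cL Y_n-\cF(Y_n)=O(\eps^{10})$. The second component says that $(r+f,r+f)-m=O(\eps^{10})$ on $\mathcal P_n$. Differentiating, we get $(\cD_{\alpha_0}f,r+f)=O(\eps^{10})$ at $(q_0,p_0)$. In the first component, removing the cutoff $\chi_0(y/n)$ costs $O(n^2e^{-\gamma n})$ in $L^2$. So $\cR=-i\mu\Lambda r+O(\eps^{10})$ in $L^2$ at this point. On the other hand, the definition of $\cR$ gives
\[
(\cR,i(r+f))=-(\cD_{\alpha_0}f,r+f)=O(\eps^{10}).
\]
Since $(\Lambda r,r+f)\ge m/4$, both $\mu$ and $\|\cR\|_2$ are $O(\eps^{10})$.

Finally let $Y^-=(f^-,a,b)$, where $f^-$ is the part of $f$ which is odd in $y$. The operator $\cL$ respects parity, so $Y_{j+1}^-$ is controlled by the odd part of the first component of $\cF(Y_j)$. The odd part of $U^\flat$ is $O(h^2\eps\rho^{-1}\min\{|y|^3,n^3\})$. Every other odd term contains a factor from $Y_j^-$. As above, we get
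\[
\|Y_{j+1}^-\|_{(j+1)}\le\tfrac12\|Y_j^-\|_{(j)}+Ch^2\eps\rho^{-1}(1+n^3h^2)\le\tfrac12\|Y_j^-\|_{(j)}+Ch\eps\rho^{-1}.
\]
Hence $|a_0|+|b_0|\lesssim h\eps/\rho=\eps^2\rho^{-5/2}$.
\end{proof}

The next lemma shows that the tidal deformation does occur.

\begin{lemma}\label{lem:lower}
Suppose that, on a $\tau$-interval of length one, the decomposition is defined, $\rho$ and $\rho|p|^2$ are bounded, and $h$ and $\|\psi-r\|_2$ are small enough. Then $\sup d_\eps(u)\gtrsim\sup h^2$, both suprema being over this interval.
\end{lemma}

\begin{proof}
We use the zero profile. Let $q_*$ be the initial value of $q$ on the interval, so that $|q-q_*|\lesssim h\rho$. Put $g=|q_*|^3(y\cdot D^2V(q_*)y)\,r$. The matrix $|q_*|^3D^2V(q_*)$ has eigenvalues $-2,1,1$. It is traceless, so $(Z_\alpha r,g)=0$. By Taylor's formula, $(U_qr,g)\ge ch^2$. Testing \eqref{eq:zero} against $g$ and integrating gives $\sup h^2\lesssim\sup N+\sup h^4+\eps^{10}$. The claim follows from $N\lesssim d_\eps(u)+\eps^{10}$ and $\eps\lesssim h$.
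\end{proof}

\subsection{Proof of Theorem \ref{thm:kepler} concluded}
Recall that $M=m$, $z(0)=\zc(0)$ and $\ell\lesssim1$.

\begin{proof}[Proof of \textup{(i)}]
Put $\Theta=\eps/\ell^3\le(C_0|\log\eps|)^{-1}$. We use the profile of Lemma \ref{lem:profile}, on the maximal interval on which
\begin{equation}\label{eq:boot}
N\le C_1\eps^2,\qquad|H-H(0)|\le1,\qquad|J|\ge\ell/2,\qquad|a|\le1 .
\end{equation}
There $|\dot q|\lesssim1+\rho^{-1/2}$, so $\rho$ and $\rho|p|^2=2+2H\rho$ are bounded in terms of $T$ and the data. We fix $R$ larger than these bounds. Since $\sigma^2+|J|^2=\rho^2|p|^2$,
\begin{equation}\label{eq:rho}
\rho\gtrsim\sigma^2+\ell^2 .
\end{equation}
Thus $h\lesssim\Theta$, and $(q,p)$ stays in a compact subset of $\mathcal O$ if $C_0$ is large. By \eqref{eq:modul} and Lemma \ref{lem:profile},
\begin{equation}\label{eq:ab}
|a|+|b|\lesssim\eps^2\rho^{-5/2},
\end{equation}
with a constant independent of $C_1$ for small $\eps$.

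We use the classical regularizing time $s$, given by $ds=dt/\rho$ (see \cite{SS}), and write a prime for $d/ds$. By \eqref{eq:HJ} and \eqref{eq:ab},
\[
|H'|\lesssim\eps\rho^{-2},\qquad|J'|+|\sigma'-1-2H\rho|\lesssim\eps\rho^{-1/2}\lesssim\Theta\ell^2 .
\]
As $\sigma$ is bounded and $\int\rho\,ds\le T$, integrating the estimate for $\sigma'$ shows that $s\lesssim1$. For a small fixed $\rho_0$ we have $\sigma'\ge\frac12$ wherever $\rho\le\rho_0$. Since $\rho'$ is bounded, the set $\{\rho\le\rho_0/2\}$ is covered by a bounded number of intervals on which $\rho\le\rho_0$. On each of them we take $\sigma$ as the variable. By \eqref{eq:rho},
\begin{equation}\label{eq:int}
\int h^2\,d\tau=\eps\int\rho^{-2}\,ds\lesssim\eps+\eps\int_\R\frac{d\sigma}{(\sigma^2+\ell^2)^2}\lesssim\Theta .
\end{equation}
Hence $|H-H(0)|\lesssim\Theta$ and $|J-J(0)|\lesssim\Theta\ell$. Since $N(0)\lesssim\eps^2$, estimate \eqref{eq:key} gives
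\[
N\le C\eps^2+C(\Theta+C_1\eps)C_1\eps^2 .
\]
For $C_1$ large and $\eps$ small, all inequalities in \eqref{eq:boot} are therefore strict, and they hold on $[0,T]$. The first two claims follow from \eqref{eq:Ncomp} and \eqref{eq:rho}.

For the third, let $\xi=\rho p$, and let $A=|p|^2q-\sigma p-q/\rho$ be the Runge--Lenz vector. By \eqref{eq:alpha} and \eqref{eq:ab}, the equations
\[
q'=\xi,\qquad\xi'=2Hq-A,\qquad H'=0,\qquad A'=0,\qquad t'=|q|
\]
hold up to errors $O(\eps\rho^{-2})$. The Kepler orbit solves this locally Lipschitz system exactly, with the same data and its own time $t_{\rm cl}(s)$. By \eqref{eq:int} and Gronwall's lemma,
\[
|q(t(s))-x(t_{\rm cl}(s))|+|t(s)-t_{\rm cl}(s)|\lesssim\Theta .
\]
Finally $|\dot x|\lesssim|x|^{-1/2}$ on bounded time intervals, so $x$ is H\"older continuous with exponent $2/3$, uniformly in $\ell$. Hence $|q(t)-x(t)|\lesssim\Theta^{2/3}$.
\end{proof}

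\begin{proof}[Proof of \textup{(ii)}]
We choose, in this order, a small constant $\rho_0<\min|x_0|$ and large constants $C_1,C_2$. Set $\rho_1=C_2\max\{\ell^2,\eps^{2/3}\}$. If $\rho_1\ge\rho_0/2$, then $\ell\gtrsim1$. In that case we apply Lemma \ref{lem:lower} for $\tau\in[0,1]$, where its hypotheses hold by Theorem \ref{thm:mod}(i).

Suppose now that $\rho_1<\rho_0/2$. While $|x|\ge\rho_0$ we have
\[
\frac{d^2|x|}{dt^2}=\frac{\ell^2}{|x|^3}-\frac1{|x|^2}\le-\frac1{2|x|^2}.
\]
Since $x_0\cdot v_0\le0$, the distance $|x|$ decreases to $\rho_0$ in a time $t_0\lesssim1$. We use the first profile. By the proof of Theorem \ref{thm:mod}(i), at time $t_0$ we have $N\lesssim\eps^2$ and $(q,p)=(x,v)+O(\eps^2)$. We continue from $t_0$ as long as $\rho\ge\rho_1$ and
\begin{equation}\label{eq:boot2}
N\le C_1h^2,\qquad\rho|p|^2\le3,\qquad\sigma\le-\rho^{1/2}.
\end{equation}
Then $h\le C_2^{-3/2}$ and $\kappa\lesssim h^2$. By \eqref{eq:first}, $\|\cR\|_2\lesssim h^3$ and $\nu\lesssim h^4$. By \eqref{eq:modul}, $|a|+|b|\lesssim h^2$, if $C_2$ is large in terms of $C_1$. So $\dot\rho\le-\frac12\rho^{-1/2}$, that is, $d\tau\le2|d\rho|/(h\rho)$. Integrating \eqref{eq:HJ} and \eqref{eq:key} in the variable $\rho$, we obtain
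\[
|H-H(t_0)|\lesssim\rho^{-1/2}h,\qquad|J-J(t_0)|\lesssim\rho h,\qquad N\le Ch^2+CC_1^2h^3 .
\]
With our choice of constants, both $\rho|p|^2=2+2H\rho$ and $\sigma^2/\rho=\rho|p|^2-|J|^2/\rho$ are close to $2$, and $N\le C_1h^2/2$. So \eqref{eq:boot2} holds strictly at $t_0$ and persists until $\rho=\rho_1$. This happens before time $t_0+1$, which determines $T_0$.

On the last $\tau$-interval of length one, Lemma \ref{lem:lower} gives $\sup d_\eps(u)\gtrsim\eps^2/\rho_1^3\gtrsim\min\{1,\eps^2/\ell^6\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm}
{\sc S. Agmon}, Lectures on exponential decay of solutions of second-order elliptic equations, Princeton University Press, 1982.

\bibitem{AC}
{\sc A.H. Ardila, R. Carles}, Soliton dynamics for the cubic--quintic nonlinear Schr\"odinger equation with a potential, arXiv:2609.25648.

\bibitem{Bon}
{\sc C. Bonanno}, Long time dynamics of highly concentrated solitary waves for the nonlinear Schr\"odinger equation, arXiv:1312.5463.

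\bibitem{BGS}
{\sc C. Bonanno, M. Ghimenti, M. Squassina}, Soliton dynamics of NLS with singular potentials, arXiv:1206.1832.

\bibitem{BJ}
{\sc J.C. Bronski, R.L. Jerrard}, Soliton dynamics in a potential, {\em Math. Res. Lett.} {\bf 7} (2000), 329--342.

\bibitem{Caz}
{\sc T. Cazenave}, Semilinear Schr\"odinger equations, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{DV}
{\sc K. Datchev, I. Ventura}, Solitary waves for the Hartree equation with a slowly varying potential, {\em Pacific J. Math.} {\bf 248} (2010), 63--90; arXiv:0904.0834.

\bibitem{DS}
{\sc P. d'Avenia, M. Squassina}, Soliton dynamics for the Schr\"odinger--Newton system, arXiv:1301.0951.

\bibitem{DSNB}
{\sc X. Du, B. Schwabe, J.C. Niemeyer, D. B\"urger}, Tidal disruption of fuzzy dark matter subhalo cores, arXiv:1801.04864.

\bibitem{FGJS}
{\sc J. Fr\"ohlich, S. Gustafson, B.L.G. Jonsson, I.M. Sigal}, Solitary wave dynamics in an external potential, {\em Comm. Math. Phys.} {\bf 250} (2004), 613--642.

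\bibitem{FTY}
{\sc J. Fr\"ohlich, T.-P. Tsai, H.-T. Yau}, On the point-particle (Newtonian) limit of the non-linear Hartree equation, {\em Comm. Math. Phys.} {\bf 225} (2002), 223--274.

\bibitem{HZ}
{\sc J. Holmer, M. Zworski}, Soliton interaction with slowly varying potentials, {\em Int. Math. Res. Not.} (2008); arXiv:0709.0478.

\bibitem{HOTW}
{\sc L. Hui, J.P. Ostriker, S. Tremaine, E. Witten}, Ultralight scalars as cosmological dark matter, arXiv:1610.08297.

\bibitem{Ker}
{\sc S. Keraani}, Semiclassical limit for nonlinear Schr\"odinger equation with potential II, {\em Asymptot. Anal.} {\bf 47} (2006), 171--186.

\bibitem{Lenz}
{\sc E. Lenzmann}, Uniqueness of ground states for pseudorelativistic Hartree equations, {\em Anal. PDE} {\bf 2} (2009), 1--27.

\bibitem{Lieb}
{\sc E.H. Lieb}, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, {\em Stud. Appl. Math.} {\bf 57} (1977), 93--105.

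\bibitem{Mac}
{\sc R.S. MacKay}, Slow manifolds, in: Energy localisation and transfer, World Scientific, 2004, 149--192.

\bibitem{NNS}
{\sc P.T. Nam, M. Napi\'orkowski, J.P. Solovej}, Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations, {\em J. Funct. Anal.} {\bf 270} (2016), 4340--4368.

\bibitem{Nei}
{\sc A.I. Neishtadt}, The separation of motions in systems with rapidly rotating phase, {\em J. Appl. Math. Mech.} {\bf 48} (1984), 133--139.

\bibitem{SS}
{\sc E.L. Stiefel, G. Scheifele}, Linear and regular celestial mechanics, Springer, 1971.

\bibitem{Wei}
{\sc M.I. Weinstein}, Modulational stability of ground states of nonlinear Schr\"odinger equations, {\em SIAM J. Math. Anal.} {\bf 16} (1985), 472--491.

\end{thebibliography}
\end{document}
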